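\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{para}[equation]{}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cW}{\mathcal W}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\fI}{\mathfrak I}
\newcommand{\tX}{\widetilde X}
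\newcommand{\tC}{\widetilde C}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Functions and jumping numbers on Gorenstein surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the following realization problem: $\Gamma$ is a resolution graph with rational homology sphere link, $F$ is an antinef cycle, and we ask for a Gorenstein (or $\Q$--Gorenstein) singularity with graph $\Gamma$ which carries a function with cycle $F$ and transversal strict transform. Winters realized the function on some analytic type, and Popescu-Pampu realized the Gorenstein property, but the two requirements can be incompatible.

We prove a necessary and sufficient combinatorial criterion. It consists of three inequalities at each vertex, read from the jumping divisors of the multiplier ideals of $F$.

As applications, we determine which rays of the Lipman cone come from ideals of $\Q$--Gorenstein singularities, and exactly which numbers occur as jumping numbers as the $\Q$--Gorenstein structure varies. This includes the zone $c\leq 0$, where the jumping numbers depend on the analytic type.
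\end{abstract}

\maketitle

\section{Introduction}

Let $(X,o)$ be a complex normal surface singularity and $\phi:\tX\to X$ a good resolution, with exceptional curve $E=\cup_vE_v$, dual graph $\Gamma$ and anticanonical cycle $Z_K=\sum_vk_vE_v$. A nonzero antinef cycle $F=\sum_vm_vE_v$ defines the multiplier ideals
$$\fI(c,F)=\phi_*\cO_{\tX}(-L(c)),\qquad L(c)=\lfloor Z_K+cF\rfloor\qquad(c\in\R).$$
Koltai, L\'aszl\'o and N\'emethi \cite{KLN} proved that the positive jumping numbers are determined by $\Gamma$ and $F$, and that the jumping numbers $c\leq0$ are not. They tie the understanding of the latter to the open problem of describing the analytic types supported by $\Gamma$.

The jumping numbers are the values of an explicit piecewise linear function at the cycles $\dv_E(g)$ of the germs $g\in\cO_{X,o}$ (Lemma \ref{lem:gamma}). Hence, to know which numbers can occur in a class of analytic types, one has to know which cycles are cut out by functions in that class. This is also the basic question about Milnor open books and principal analytic links, cf. \cite{NT,NNP}. There are two general existence theorems.

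\vspace{2mm}

\noindent{\bf (A)} \ Every antinef cycle is the cycle of a function on {\it some} analytic type supported by $\Gamma$. This goes back to Winters \cite{Wi}, see also \cite{NP}.

\vspace{2mm}

\noindent{\bf (B)} \ Every graph supports a $\Q$--Gorenstein structure, and even a Gorenstein one if $Z_K$ is integral. This is the theorem of Popescu-Pampu \cite{PP}; for the question see \cite{Wa}.

\vspace{2mm}

The two cannot be combined in general. On a certain graph with integral homology sphere link, the fundamental cycle is not cut out by a function on any Gorenstein structure, see \cite{LMN,NO}. In this note we determine exactly when they can be combined. We assume throughout that the link is a rational homology sphere.

\begin{mainthm}
Let $\Gamma$ be completed with arrows and multiplicities as in {\rm\ref{par:dec}}. It is the embedded resolution graph of a function on a $\Q$--Gorenstein singularity if and only if it is admissible (Definition {\rm\ref{def:adm}}). It is the graph of a function on a Gorenstein singularity if and only if it is admissible and $Z_K$ is integral.
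\end{mainthm}

Admissibility is checked vertex by vertex. For a vertex $v$ one takes the number $c=(1-k_v)/m_v$ and the part of the jumping divisor $D_c=L(c)-L(c-\epsilon)$ on which $L(c)$ is positive. A simple rule marks some edges of this subgraph as {\it blocked}. Then three inequalities compare the blocked edges at $v$ with the other edges at $v$.

We emphasize three consequences.

\vspace{2mm}

{\bf (i)} \ {\bf (smoothings)} \ A surface is Gorenstein exactly when a Cartier curve on it through the singular point is. Thus the theorem characterizes the graphs of the smoothings of Gorenstein curve singularities whose total space has rational homology sphere link.

\vspace{2mm}

{\bf (ii)} \ {\bf (ideals)} \ A single admissibility test decides whether a multiple of $F$ is the cycle of an $\mathfrak m_{X,o}$--primary ideal on some $\Q$--Gorenstein structure (Corollary \ref{cor:ideal}). The obstruction can persist for all multiples. In Example \ref{ex:face} a two-dimensional face of the Lipman cone contains only one such ray.

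\vspace{2mm}

{\bf (iii)} \ {\bf (the $c\leq0$ zone)} \ The set of all numbers which occur as jumping numbers of $F$ on $\Q$--Gorenstein structures is described by $\Gamma$ and $F$, through a finite test for each number (Theorem \ref{th:jump}). It can be smaller than the corresponding set for all analytic types (Example \ref{ex:cusps}).

\vspace{2mm}

Necessity in the Main Theorem follows from Stokes' theorem for the multivalued forms $f^{-c}\omega$, where $\omega$ is a root of a pluricanonical generator. For sufficiency we construct the surface, the function and the form together by plumbing. A gluing which respects both $f$ and $\omega$ has infinitely many obstructions at each edge. We show that all of them can be removed as soon as the leading ones vanish.

The proof uses several earlier ideas. Plumbing with pluricanonical forms is the method of \cite{PP}. The vanishing of residues at blocked edges is a local, equivariant counterpart of the global residue condition of Bainbridge, Chen, Gendron, Grushevsky and M\"oller \cite{BCGGM}. From them we also take the idea of correcting a form by higher order terms before gluing. Analogous realization theorems for tropical (pluri)canonical divisors were proved in \cite{MUW,RS}. Differentials with prescribed residues were classified by Gendron and Tahar \cite{GT1,GT2}. We quote their theorem on rational $1$--forms and deduce from it the multivalued case that we need.

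We do not treat links with positive first Betti number, and in {\bf (iii)} we determine the possible jumping numbers but not their possible multiplicities.

\section{Preliminaries}

\subsection{Notations regarding decorated graphs}

\begin{para}
We fix a negative definite tree $\Gamma$ with vertex set $\cV$, all genera zero, and Euler numbers $(E_v,E_v)=-b_v$. Let $L$ be the lattice spanned by the $E_v$. The cycles $E_v^*$ and $Z_K=\sum_vk_vE_v$ of $L\otimes\Q$ are defined by $(E_v^*,E_u)=-\delta_{uv}$ and $(Z_K,E_v)=2-b_v$. We write
$$\cS=\{l\in L\,:\,(l,E_v)\leq0\ \text{for all }v\}$$
for the Lipman cone. All the coefficients of the $E_v^*$ are positive. Hence only finitely many elements of $\cS$ have a prescribed coefficient at a given vertex.

Let $\iota$ be the least positive integer with $\iota Z_K\in L$. By a {\it structure} on $\Gamma$ we mean a normal germ $(X,o)$ with a good resolution whose graph is $\Gamma$. It is $\Q$--Gorenstein if some power of $\Omega^2_{X\setminus\{o\}}$ is trivial, and Gorenstein if this bundle itself is trivial. For background see \cite{N}.
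\end{para}

\begin{para}\label{par:dec}
A {\it decoration} of $\Gamma$ consists of a nonempty set $\cA$ of arrowheads, each joined by an edge to a vertex, and of positive integers $m_w$ for $w\in\cW:=\cV\cup\cA$, such that
$$\sum_{w\in\cW_v}m_w=b_vm_v\qquad(v\in\cV).$$
Here $\cW_v\subset\cW$ is the set of neighbours of $v$. A function $f$ on a structure {\it realizes} the decoration if $\dv(f\circ\phi)=\sum_{w\in\cW}m_wE_w$, where the $E_w$, $w\in\cA$, are disjoint discs transversal to $E$ at smooth points, placed as the arrows indicate.

Every $F\in\cS\setminus\{0\}$ defines a decoration: the $m_v$ are its coefficients, and $v$ supports $-(F,E_v)$ arrows of multiplicity one.
\end{para}

\begin{para}
Set $\nu_v=1-k_v$ for $v\in\cV$ and $\nu_w=1$ for $w\in\cA$. For $c\in\Q$ we define the {\it exponents}
$$a_w(c):=\nu_w-c\,m_w\qquad(w\in\cW).$$
The adjunction formula reads $\sum_{w\in\cW_v}(\nu_w-1)=b_v\nu_v-2$. Therefore
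\begin{equation}\label{eq:adj}
\sum_{w\in\cW_v}\big(a_w(c)-1\big)=b_v\,a_v(c)-2\qquad(v\in\cV,\ c\in\Q).
\end{equation}
The {\it level} of $v\in\cV$ is $c_v:=\nu_v/m_v$, so that $a_v(c_v)=0$.
\end{para}

\subsection{The admissibility condition}

\begin{para}
For $c\in\Q$ let $\Gamma_c$ be the full subgraph of the decorated graph on
$$\{w\in\cW\,:\,a_w(c)\in\Z_{\leq0}\}.$$
Note that $v\in\cV$ belongs to $\Gamma_c$ exactly when $E_v$ lies in the jumping divisor $D_c$ and has positive coefficient in $L(c)$.

A vertex of $\Gamma_c$ is {\it open} if it is an arrowhead, or if it has a neighbour $w\in\cW$ with $a_w(c)\notin\Z$. Otherwise it is {\it closed}. Deleting an edge of $\Gamma_c$ cuts its connected component into two {\it sides}. The edge is {\it blocked} if at least one side consists of closed vertices only.
\end{para}

\begin{definition}\label{def:adm}
Let $v\in\cV$ and write $a_w=a_w(c_v)$. Decompose $\cW_v=R\sqcup P\sqcup S$, where $R$ consists of the neighbours joined to $v$ by a blocked edge of $\Gamma_{c_v}$, and $P$ of those with $a_w\in\Z_{>0}$. Consider the conditions
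\begin{enumerate}
\item[(A0)] $a_w<0$ for every $w\in R$;
\item[(A1)] if $S=\emptyset$, then $a_w\leq-\sum_{u\in R}a_u$ for every $w\in P$;
\item[(A2)] if $|S|=2$, then $\sum_{w\in P}(a_w-1)\geq|R|$.
\end{enumerate}
The decoration is {\it admissible} if these hold at every $v\in\cV$. A cycle $F\in\cS\setminus\{0\}$ is admissible if its decoration is.
\end{definition}

If $R=\emptyset$, then $S\neq\emptyset$ by (\ref{eq:adj}), and there is nothing to check at $v$.

\begin{lemma}\label{lem:one}
A closed vertex of $\Gamma_c$ never lies on exactly one unblocked edge of $\Gamma_c$. Moreover, in Definition {\rm\ref{def:adm}} one always has $|S|\neq1$.
\end{lemma}

\begin{proof}
Let $e$ be an unblocked edge at a closed vertex $v$. Both sides of $e$ contain an open vertex. The path which joins two such vertices runs through $e$ and through a second edge at $v$, and all its edges are unblocked.

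If $|S|=1$, then by (\ref{eq:adj}) all the $a_w$, $w\in\cW_v$, are integers. Hence $v$ is closed and lies on exactly one unblocked edge, which we have just excluded.
\end{proof}

\section{Residues of multivalued forms on the projective line}

\subsection{The residue map}

\begin{para}
In this section $W$ is a finite set and $\{a_w\}_{w\in W}$ are complex numbers such that
$$d:=-2-\sum_w(a_w-1)\in\Z_{\geq0}.$$
For distinct points $p_w\in\C$ we consider
$$\eta=\Pi\,dx,\qquad\Pi=\prod_{w\in W}(x-p_w)^{a_w-1}.$$
Its branches have order $d$ at infinity. Put
$$I=\{w:a_w\in\Z_{\leq0}\},\qquad P=\{w:a_w\in\Z_{>0}\}.$$
Near each $p_w$ we fix determinations of $\log(x-p_u)$ for $u\neq w$. Then $\Res_{p_w}\eta$ is defined for $w\in I$, and its vanishing does not depend on these choices.

Let $V=\C^I$ if some $a_w$ is not an integer. Otherwise let $V=\{\rho\in\C^I:\sum_w\rho_w=0\}$. In both cases the vector of residues of $\eta$ lies in $V$.
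\end{para}

\begin{lemma}\label{lem:ML}
For every $\rho\in V$ there is a rational function $h$ with $h=O(x^d)$ at infinity and no finite poles other than the $p_w$, such that $h\eta$ is holomorphic at $p_w$ for $w\in P$, and $\Res_{p_w}h\eta=\rho_w$ for $w\in I$.
\end{lemma}

\begin{proof}
If all the $a_w$ are integers, define $h$ by $h\eta=\sum_{w\in I}\rho_w\,dx/(x-p_w)$. This form is holomorphic at infinity, so $h=O(x^d)$.

If $a_u\notin\Z$, the requirements concern finitely many Laurent coefficients of $h$ at points different from $p_u$. They can be met by a function which is regular at infinity, once we allow a pole of arbitrary order at $p_u$.
\end{proof}

From now on, in this section, $d=0$. Then $\eta$ is determined up to a constant by the marked points of $\bP^1$ and their exponents. So we may change the coordinate, and even put a marked point at infinity.

\begin{lemma}\label{lem:subm}
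The locally defined map $(\lambda,(p_w)_w)\mapsto(\lambda\Res_{p_w}\eta)_{w\in I}\in V$, where $\lambda\in\C^*$, is a submersion.
\end{lemma}

\begin{proof}
Let $\ell$ be a linear combination of the functionals $\Res_{p_w}$, $w\in I$, which annihilates the image of the differential. Then $\ell$ vanishes on $\eta$ and on $(a_w-1)\eta/(x-p_w)$ for every $w$. It also vanishes on the exact forms
$$d\Big(\frac{\Pi}{(x-p_w)^k}\Big)=\Big(\frac{a_w-1-k}{(x-p_w)^{k+1}}+\sum_{u\neq w}\frac{a_u-1}{(x-p_w)^k(x-p_u)}\Big)\eta .$$
By partial fractions and induction, $\ell(\eta/(x-p_w)^k)=0$ for all $k\geq1$ if $w\notin P$, and for $1\leq k<a_w$ if $w\in P$. Hence $\ell(h\eta)=0$ for every $h$ provided by Lemma \ref{lem:ML}. That is, $\ell$ vanishes on $V$.
\end{proof}

\subsection{Forms with prescribed vanishing residues}

We will use the following part of \cite[Th\'eor\`eme 1.2]{GT1}, rewritten in our notation.

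\begin{theorem}[Gendron--Tahar]\label{th:GT}
Assume that all the $a_w$ are integers and that at least one is negative. Let $\rho\in V$ satisfy $\rho_w\neq0$ whenever $a_w=0$. If $\rho=0$, assume in addition that $a_w\leq-\sum_{u\in I}a_u$ for all $w\in P$. Then $\rho$ is the vector of residues of $\lambda\eta$ for some $\lambda\neq0$ and some distinct points $p_w$.
\end{theorem}

For rational exponents the next statement is essentially contained in the work of the same authors on $k$--differentials, see \cite{GT2}. We give a uniform proof by deforming the exponents.

\begin{proposition}\label{prop:P1}
Let $R\subset I$ and $S=W\setminus(R\cup P)$.

(a) If the residues of $\eta$ vanish on $R$, then {\rm(A0)--(A2)} hold.

(b) If {\rm(A0)--(A2)} hold and $|S|\neq1$, then the points can be chosen so that, for $w\in I$, one has $\Res_{p_w}\eta=0$ exactly when $w\in R$.
\end{proposition}

\begin{proof}
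Write $r=|R|$, $B=-\sum_{w\in R}a_w$ and $z=\sum_{w\in P}(a_w-1)$.

{\it (a)} A simple pole has nonzero residue, which gives (A0). If $S=\emptyset$, then $\eta=d\psi$ for a rational function $\psi$ of degree $B$. Its local degree at $p_w$, $w\in P$, is $a_w$. This gives (A1).

Let $|S|=2$, with exponents $a$ and $a'$. Then $a+a'=B+r-z$. If $a,a'\in\Z_{\leq0}$, then $z\geq r$ follows at once. Otherwise neither is an integer, and we put the two points at $0$ and $\infty$. Since the residues in $\C^*$ vanish, there is a rational $\psi_0$ such that $\eta-d(x^a\psi_0)$ has no poles in $\C^*$. This difference is $x^a\,dx$ times a Laurent polynomial, and can be integrated term by term. Thus $\eta=d(x^a\psi)$ with $\psi$ rational. The function $\psi$ has order $0$ at $0$, order $a+a'$ at $\infty$, and poles of total order $B$ in $\C^*$. Hence $a+a'\leq B$, which is (A2).

\vspace{1mm}

We record a consequence of {\it (a)}:

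\vspace{1mm}

$(*)$ {\it Assume that $R\neq\emptyset$, that the residues vanish on $R$, and that there are exactly two further marked points. Then their exponents are positive integers, not larger than $B$.}

\vspace{1mm}

Indeed, these exponents satisfy $a+a'=B+r$, and they are integers by (A2). If $a\leq0$, then $a'>B-a$. By the residue theorem we may add the point with exponent $a$ to $R$, and this contradicts (A1). So both are positive, and (A1) applies.

\vspace{1mm}

{\it (b)} It is enough to find points for which the residues vanish on $R$. Indeed, since $|S|\neq1$, a general vector of $\{\rho\in V:\rho|_R=0\}$ has no other zero entry, and the map of Lemma \ref{lem:subm} is open. In particular we may assume that $r\geq1$. If all the exponents are integers, Theorem \ref{th:GT} applies. So assume that some exponent is not an integer. Then $|S|\geq2$.

\vspace{1mm}

{\it Step 1: merging points.} Replace a subset $M\subset P\cup S$ by a single point with exponent $1+\sum_{w\in M}(a_w-1)$. Suppose that the new data still have a non-integral exponent, and that they admit a solution. By Lemma \ref{lem:subm}, the $r$ residue equations have independent differentials there. They depend holomorphically on the relative positions of the merged points. By the implicit function theorem we can separate these points and keep the equations satisfied.

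If $|S|\geq3$, we merge $P$ with a point of non-integral exponent. If $|S|=2$, we merge $P$ into one point. We are left with two cases:
$$\text{(I)}\ \ |S|\geq3,\ P=\emptyset;\qquad\qquad\text{(II)}\ \ |S|=2,\ P=\{q\},\ a_q=z+1>r.$$

{\it Step 2: a parameter space.} Let $T$ parametrize the distinct points $p_w\in\bP^1$, $w\in S\cup P$, together with exponents $\alpha_w\in\C\setminus\Z_{>0}$, $w\in S$, whose sum is $\sum_{w\in S}a_w$. It is a connected complex manifold. We use the $\alpha_w$ in place of the $a_w$, and keep the exponents on $R\cup P$ fixed. Let
$$\cR\subset T\times(\bP^1)^R$$
be the set where all the points are distinct and the residues vanish on $R$. We will show that $\cR\to T$ is onto.

\vspace{1mm}

{\it Step 3: $\cR$ is not empty.} We start from integral exponents on $S$. In case (I) take $(0,0,B+r+1,1,\dots,1)$. In case (II) take $(-n,\,B+r-z+n)$ with $n\gg0$. Theorem \ref{th:GT} gives a form with these exponents whose residues vanish on $R$. In case (II) we apply it with $\rho=0$, which is allowed since $z\geq r$.

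In both cases there is a pole outside $R$, so $V\to\C^R$ is onto. By Lemma \ref{lem:subm} and the implicit function theorem, the solution persists under small changes of the exponents on $S$. A general small change gives a point of $\cR$.

\vspace{1mm}

{\it Step 4: $\cR$ is closed.} Otherwise some sequence in $\cR$ converges in $T\times(\bP^1)^R$ so that some points collide. Consider a {\it cluster}, that is, a maximal set of at least two points with the same limit. It contains at most one element of $S\cup P$.

Rescale the coordinate so that the two closest points of the cluster become $0$ and $1$, and pass to a subsequence. The points of a subset $J$ of the cluster, $|J|\geq2$, converge to distinct finite points. All the others tend to infinity. After multiplication by constants, the forms converge to a form with marked points $J\cup\{\infty\}$. Its residues vanish on $R_0:=J\cap R\neq\emptyset$. Put $B_0=-\sum_{w\in R_0}a_w$.

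If $J=R_0$, the exponent at infinity is $B_0+|R_0|-1>B_0$, contrary to (A1). So $J$ contains one more point, and by $(*)$ its exponent is a positive integer not larger than $B_0$. Therefore we are in case (II), this point is $q$, and $a_q\leq B_0$.

Thus there is only one cluster. Now take the limit without rescaling. The cluster becomes a point with negative integral exponent and zero residue. Hence the limit form satisfies the hypothesis of $(*)$, the two further points being those of $S$. Their exponents are not positive integers, a contradiction.

\vspace{1mm}

{\it Step 5: conclusion.} By Step 4, $\cR$ is an analytic set which is proper over $T$. Its fibres are compact analytic subsets of products of punctured lines, hence they are finite. Locally $\cR$ is given by $r$ equations, so it has dimension at least $\dim T$. Its image is therefore a nonempty closed analytic subset of $T$ of full dimension. Hence it is $T$.
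\end{proof}

\section{The realization theorem}

\subsection{The statement and the proof of necessity}

The Main Theorem follows from the next statement, since $Z_K$ is integral for every Gorenstein structure.

\begin{theorem}\label{th:main}
A decoration of $\Gamma$ is realized by a function on a $\Q$--Gorenstein structure if and only if it is admissible. In this case the structure can be chosen so that $(\Omega^2_{X\setminus\{o\}})^{\otimes\iota}$ is trivial.
\end{theorem}

\begin{proof}[Proof of necessity]
Let $f$ realize the decoration, and fix $c\in\Q$. For $n$ sufficiently divisible, $\tX$ carries a meromorphic $n$--canonical form $\Omega$ with divisor $-nZ_K$. Then $\Theta=f^{-nc}\Omega$ has divisor
$$n\sum_{w\in\cW}\big(a_w(c)-1\big)E_w.$$
Consider an edge $\{u,w\}$ with $a_u(c),a_w(c)\in\Z$. Near $E_u\cap E_w$ an $n$--th root $\theta$ of $\Theta$ is a meromorphic $2$--form. Call its integral over a small torus around this point the {\it period} of the edge. It is well defined up to a root of unity, and it is zero if one of the two exponents is positive.

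Let $u$ be a closed vertex of $\Gamma_c$. In a tubular neighbourhood of $E_u$ all the orders of $\Theta$ are divisible by $n$. This neighbourhood is simply connected, so $\theta$ can be chosen single-valued on it. The circle bundle over $E_u$, with small discs around the intersection points removed, is a $3$--chain on which $\theta$ is holomorphic. Its boundary is the union of the tori. By Stokes' theorem the periods of the edges at $u$ add up to zero.

It follows that {\it every blocked edge has period zero}. To see this, use induction on the size of a side which has only closed vertices. Let $u$ be the endpoint of the edge on that side. Any other edge at $u$ either leads to a positive integral exponent, or cuts off a smaller side with only closed vertices. So all these edges have period zero, and hence so does the given one.

Now take $c=c_v$. Then $\theta$ has a simple pole along $E_v$. Its Poincar\'e residue is a multivalued form on $E_v\simeq\bP^1$, whose $n$--th power has divisor $n\sum_{w\in\cW_v}(a_w(c_v)-1)p_w$, where $p_w=E_v\cap E_w$. Thus it is a nonzero multiple of the form $\eta$ of the previous section. Its residues are, up to nonzero factors, the periods of the corresponding edges. So they vanish on $R$, and Proposition \ref{prop:P1}{\it (a)} gives (A0)--(A2).
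\end{proof}

\subsection{A gluing lemma}

\begin{para}\label{par:res}
Fix $v\in\cV$ and $w\in\cW_v$. In coordinates $(\xi,\zeta)$ we consider the function $\xi^{m_w}\zeta^{m_v}$ and the forms
$$\omega[U]:=U(\xi,\zeta)\,\xi^{\nu_w}\zeta^{\nu_v}\,\frac{d\xi}{\xi}\wedge\frac{d\zeta}{\zeta},\qquad U=\sum_{i,j}U_{ij}\,\xi^i\zeta^j .$$
Their $\iota$--th tensor powers are single-valued. Set
$$\kappa(i,j)=m_v(\nu_w+i)-m_w(\nu_v+j)\in\tfrac1\iota\Z .$$
We call $U_{ij}$ a {\it resonant coefficient} if $\kappa(i,j)=0$. This happens exactly when $(i,j)=(-a_w(c),-a_v(c))$ for some $c\in\Q$, which we call the {\it index} of the coefficient.
\end{para}

\begin{lemma}\label{lem:moser}
Let $A$ be a compact annulus centred at $\xi=0$. Let $U_0$ and $U_1$ be holomorphic units near $A\times\{0\}$ which agree on $\{\zeta=0\}$ and have the same resonant coefficients. Then there is a biholomorphism $\Psi$ between neighbourhoods of $A\times\{0\}$ which is the identity on $\{\zeta=0\}$, preserves $\xi^{m_w}\zeta^{m_v}$, and satisfies $\Psi^*\omega[U_1]^{\otimes\iota}=\omega[U_0]^{\otimes\iota}$.
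\end{lemma}

\begin{proof}
We use Moser's path method \cite{Mo}. Define
$$g=\sum_{\kappa(i,j)\neq0}\frac{(U_1-U_0)_{ij}}{\kappa(i,j)}\,\xi^i\zeta^j .$$
The denominators have absolute value at least $1/\iota$, so the series converges near $A\times\{0\}$. It is divisible by $\zeta$. Put
$$\delta=m_v\xi\partial_\xi-m_w\zeta\partial_\zeta,\qquad U_t=(1-t)U_0+tU_1,\qquad Y_t=-(g/U_t)\,\delta\qquad(0\leq t\leq1).$$
The field $\delta$ preserves $\frac{d\xi}\xi\wedge\frac{d\zeta}\zeta$, and it multiplies $\xi^{\nu_w+i}\zeta^{\nu_v+j}$ by $\kappa(i,j)$. Hence on every local branch
$$\mathcal L_{Y_t}\,\omega[U_t]=-\omega[U_1-U_0].$$
Since $Y_t$ vanishes on $\{\zeta=0\}$, its flow $\Psi_t$ exists for $t\in[0,1]$ near $A\times\{0\}$, and fixes $\{\zeta=0\}$ pointwise. By the last identity $\Psi_t^*\omega[U_t]^{\otimes\iota}$ is independent of $t$. Finally, $\delta$ annihilates $\xi^{m_w}\zeta^{m_v}$. Take $\Psi=\Psi_1$.
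\end{proof}

\subsection{The proof of sufficiency}

Assume that the decoration is admissible. Let $\cC=\{c_v:v\in\cV\}$ be the finite set of levels.

\begin{para}{\bf The choice of the points.}
For each $v\in\cV$ we choose distinct points $p_{vw}\in\C$, $w\in\cW_v$, and we set
$$\eta_{v,c}=\prod_{w\in\cW_v}(x-p_{vw})^{a_w(c)-1}\,dx\qquad(c\in\Q).$$
By Lemma \ref{lem:one} and Proposition \ref{prop:P1}{\it (b)} we can arrange the following: among the edges of $\Gamma_{c_v}$ at $v$, the residue of $\eta_{v,c_v}$ vanishes exactly at the blocked ones.

Near $p_{vw}$ we fix determinations $\ell_u$ of $\log(x-p_{vu})$, $u\neq w$. We use the same ones for all $c$.
\end{para}

\begin{para}{\bf The choice of the periods.}
We construct constants $\lambda_v\neq0$ for $v\in\cV$, and numbers $\rho_{vw}(c)=-\rho_{wv}(c)$ for every edge $\{v,w\}$ and $c\in\cC$, such that
\begin{enumerate}
\item $\rho_{vw}(c)=0$ unless $\{v,w\}$ is an unblocked edge of $\Gamma_c$;
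\item $\sum_w\rho_{vw}(c)=0$ if $v$ is a closed vertex of $\Gamma_c$;
\item $\rho_{vw}(c_v)=\lambda_v\Res_{p_{vw}}\eta_{v,c_v}$ if $v\in\cV$ and $a_w(c_v)\in\Z$.
\end{enumerate}

Fix $c\in\cC$ and a connected component $\Lambda$ of the union of the unblocked edges of $\Gamma_c$. At each vertex $v$ of $\Lambda$ choose a vector with nonzero entries, indexed by the edges of $\Lambda$ at $v$, as follows. If $v\in\cV$ and $c_v=c$, take the residues of $\eta_{v,c}$; their sum is zero when $v$ is closed. At any other closed vertex take a vector with sum zero, which is possible by Lemma \ref{lem:one}. At the remaining vertices the choice is arbitrary.

Since $\Lambda$ is a tree, we can rescale these vectors one after the other so that the two entries on each edge are opposite. This defines the $\rho_{vw}(c)$ on $\Lambda$, and $\lambda_v$ for the vertices of $\Lambda$ of level $c$. All the remaining $\rho_{vw}(c)$ are set to $0$, and the remaining $\lambda_v$ to $1$. We also put $\rho_{vw}(c)=0$ for $c\notin\cC$.
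\end{para}

\begin{para}{\bf The vertex pieces.}
Fix $v\in\cV$ and set $\cC_v=\{c\in\cC:a_v(c)\in\Z_{\leq0}\}$. By (\ref{eq:adj}), Lemma \ref{lem:ML} applies to $\eta_{v,c}$ for $c\in\cC_v$, with $d=-b_va_v(c)$. In view of (1) and (2), it gives rational functions $h_{v,c}=O(x^{-b_va_v(c)})$, with finite poles only at the $p_{vw}$, such that
\begin{equation}\label{eq:res}
\Res_{p_{vw}}h_{v,c}\,\eta_{v,c}=\rho_{vw}(c)\qquad\text{whenever }a_w(c)\in\Z .
\end{equation}
By (3) we may and do take $h_{v,c_v}=\lambda_v$.

Cover the total space of $\cO_{\bP^1}(-b_v)$ by the charts $(x,y)$ and $(x',y')=(1/x,\,x^{b_v}y)$. Define
\begin{align*}
f_v&=y^{m_v}\prod_{w\in\cW_v}(x-p_{vw})^{m_w},\\
\omega_v&=\Big(\sum_{c\in\cC_v}h_{v,c}(x)\,y^{-a_v(c)}\Big)\,y^{\nu_v}\prod_{w\in\cW_v}(x-p_{vw})^{\nu_w-1}\,dx\wedge\frac{dy}y .
\end{align*}
The sum in parentheses is holomorphic away from the fibres over the $p_{vw}$, also over $x=\infty$. It equals $\lambda_v$ on the zero section. Recall that $\sum_wm_w=b_vm_v$ and $\sum_w(\nu_w-1)=b_v\nu_v-2$. Hence, near every point of the zero section other than the $p_{vw}$, the divisors of $f_v$ and of $\omega_v^{\otimes\iota}$ are $m_v$ and $\iota(\nu_v-1)$ times the zero section.

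Near $p_{vw}$ take the coordinates
$$\xi=x-p_{vw},\qquad\zeta=y\cdot\exp\Big(\frac1{m_v}\sum_{u\neq w}m_u\ell_u\Big).$$
Then $f_v=\xi^{m_w}\zeta^{m_v}$. Since $\nu_v-a_v(c)=cm_v$, we also get $\omega_v=\omega[U_{vw}]$, where
$$U_{vw}=\sum_{c\in\cC_v}h_{v,c}\cdot\exp\Big(\sum_{u\neq w}\big(a_u(c)-1\big)\ell_u\Big)\,\zeta^{-a_v(c)} .$$
This function may have poles along $\xi=0$, but $U_{vw}(\xi,0)$ is a holomorphic unit at $\xi=0$. By (\ref{eq:res}), {\it its resonant coefficient of index $c$ is $\rho_{vw}(c)$}. This also holds for the indices $c\notin\cC_v$, for which both numbers are zero.
\end{para}

\begin{para}{\bf The edge pieces.}
Let $e=\{v,w\}$ with $v,w\in\cV$. On the piece of $w$ we interchange the names of the two local coordinates near $p_{wv}$. Then on both pieces the function is $\xi^{m_w}\zeta^{m_v}$. In the notation of \ref{par:res} the two forms are $\omega[U]$ and $\omega[U']$, where
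$$U=U_{vw}(\xi,\zeta),\qquad U'=-U_{wv}(\zeta,\xi).$$
As $\rho_{vw}=-\rho_{wv}$, the series $U$ and $U'$ have the same resonant coefficients.

We can also assume that their nonzero constant terms $U_{00}$ and $U'_{00}$ agree. If $\kappa(0,0)=0$, this is already the case. Otherwise substitute $(e^{m_vs}\xi,\,e^{-m_ws}\zeta)$ for $(\xi,\zeta)$ on the piece of $v$. This preserves the function and multiplies $U_{ij}$ by $e^{s\kappa(i,j)}$. So it keeps the resonant coefficients, and a suitable $s\in\C$ adjusts the constant term.

Now define
$$U_e=U(\xi,0)+U'(0,\zeta)-U_{00}+\sum_{a_v(c),\,a_w(c)\in\Z_{<0}}\rho_{vw}(c)\,\xi^{-a_w(c)}\zeta^{-a_v(c)} .$$
The sum is finite, and $U_e$ is a holomorphic unit on a small bidisc. It agrees with $U$ on $\{\zeta=0\}$ and with $U'$ on $\{\xi=0\}$. It also has the same resonant coefficients as they do. For $i,j\geq0$ this is clear from the definition. If $i<0$ or $j<0$, the resonant coefficients vanish by (1).

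If $w$ is an arrowhead, we take instead
$$U_e=U_{vw}(\xi,0)+\sum_{a_v(c)\in\Z_{<0},\ a_w(c)\in\Z_{\leq0}}\rho_{vw}(c)\,\xi^{-a_w(c)}\zeta^{-a_v(c)} .$$
This unit has the same restriction to $\{\zeta=0\}$ and the same resonant coefficients as $U_{vw}$.

In both cases the piece of $e$ is a small bidisc $\{|\xi|,|\zeta|\leq\epsilon\}$, with the function $\xi^{m_w}\zeta^{m_v}$ and the form $\omega[U_e]^{\otimes\iota}$.
\end{para}

\begin{para}{\bf The plumbing.}
Lemma \ref{lem:moser} identifies a neighbourhood of the circle $\{|\xi|=\epsilon,\ \zeta=0\}$ in the piece of $e$ with a neighbourhood of the same circle in the piece of $v$. The identification respects the function and the $\iota$--canonical form. For $w\in\cV$ the same holds at the circle $\{\xi=0,\ |\zeta|=\epsilon\}$ and the piece of $w$.

Restrict all the pieces to the locus where the function has absolute value less than $\epsilon'$, with $0<\epsilon'\ll\epsilon$. Cut each vertex piece along the images of the boundaries of the bidiscs, discard the parts around the points $p_{vw}$, and attach the edge pieces in their place. The attaching maps are biholomorphic on collars. Hence the interior of the result is a complex surface $\tX$, with a holomorphic function $f$ and a meromorphic $\iota$--canonical form $\Omega$.

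The attaching maps are the identity on the zero sections. So these close up to smooth rational curves $E_v$, which meet as $\Gamma$ prescribes. Each arrowhead $w$ gives a transversal disc $E_w=\{\xi=0\}$. By construction
$$\dv(f)=\sum_{w\in\cW}m_wE_w,\qquad\dv(\Omega)=\iota\sum_{v\in\cV}(\nu_v-1)E_v .$$
From $(\dv(f),E_v)=0$ we get $(E_v,E_v)=-b_v$. By Grauert's criterion \cite{Gr} the negative definite curve $\cup_{v\in\cV}E_v$ contracts to a normal point $(X,o)$. The function $f$ descends to $X$, and $\Omega$ trivializes $(\Omega^2_{X\setminus\{o\}})^{\otimes\iota}$. This ends the proof of Theorem \ref{th:main}.\qed
\end{para}

\section{Ideals and jumping numbers}

\subsection{The cycles of ideals}

We say that $F$ is the cycle of an $\mathfrak m_{X,o}$--primary ideal $\mathfrak a$ if $\mathfrak a\cO_{\tX}=\cO_{\tX}(-F)$. Such an ideal exists exactly when $\cO_{\tX}(-F)$ is globally generated. Replacing $F$ by a multiple only rescales the jumping numbers, so it is natural to consider the ray of $F$.

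\begin{corollary}\label{cor:ideal}
Let $F\in\cS\setminus\{0\}$ have levels $c_v$, and fix an integer $n\geq3$ with $n>\max_v|c_v|$. Some positive multiple of $F$ is the cycle of an ideal on some $\Q$--Gorenstein structure if and only if $nF$ is admissible.
\end{corollary}

\begin{proof}
First we check that, in the given range, the admissibility of $nF$ does not depend on $n$. At the level $c_v/n$ the exponents of the vertices of $\cV$ do not depend on $n$. The arrowheads have exponent $1-c_v/n\in(0,2)$, which is an integer only if $c_v=0$. Hence the set $R$ at $v$ does not depend on $n$. If $c_v\neq0$ and $v$ supports arrows, then $|S|\geq n\geq3$. If $c_v=0$, the arrows have exponent $1$ and their number plays no role.

If $\cO_{\tX}(-kF)$ is globally generated, then so is $\cO_{\tX}(-knF)$. A general section realizes the decoration of $knF$. By Theorem \ref{th:main} this cycle is admissible, and hence so is $nF$.

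Conversely, let $f$ realize $G=nF$, with strict transform $\tC$. We use a standard argument of Zariski. Consider the sequences
$$0\to\cO_{\tX}(-(k-1)G)\xrightarrow{\ f\ }\cO_{\tX}(-kG)\to\cO_{\tC}(-kG)\to0 .$$
Since $\tC$ is Stein, $f$ induces surjections between the finite dimensional $H^1$'s. They are therefore bijective for $k\gg0$. For such $k$ all the sections on $\tC$ extend to $\tX$. Together with $f^k$ they generate $\cO_{\tX}(-kG)$.
\end{proof}

\subsection{The possible jumping numbers}

Fix $F=\sum_vm_vE_v\in\cS\setminus\{0\}$; it need not be admissible. Recall that $c$ is a jumping number if $\fI(c-\epsilon,F)\neq\fI(c,F)$ for all $\epsilon>0$. For $G=\sum_vG_vE_v\in\cS$ put
$$\gamma_F(G)=\min_{v\in\cV}\ (G_v+\nu_v)/m_v .$$

\begin{lemma}\label{lem:gamma}
On any structure, the jumping numbers of $F$ are the numbers $\gamma_F(\dv_E(g))$, where $0\neq g\in\cO_{X,o}$.
\end{lemma}

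\begin{proof}
The inequality $G_v\geq\lfloor k_v+cm_v\rfloor$ is equivalent to $G_v+\nu_v>cm_v$. Hence $g\in\fI(c,F)$ if and only if $c<\gamma_F(\dv_E(g))$.
\end{proof}

Here the strict transform of $g$ can be arbitrarily singular. The next statement reduces this to finitely many decorated graphs. Fix a cycle $Z\in L$, with all coefficients positive, such that $(Z-Z_K,E_v)\leq0$ for all $v$.

\begin{proposition}\label{prop:cycles}
A cycle $G\in\cS\setminus\{0\}$ equals $\dv_E(g)$ for a function $g$ on some $\Q$--Gorenstein structure if and only if the following holds:

\vspace{1mm}

$(\dag)$ there are a graph $\Gamma'$, obtained from $\Gamma$ by at most $-(G,Z)$ blow-ups, and an admissible cycle $G'$ of $\Gamma'$ which has the same coefficients as $G$ on $\cV$.
\end{proposition}

\begin{proof}
If $(\dag)$ holds, realize $G'$ by Theorem \ref{th:main} and blow down.

Conversely, write $\dv(g\circ\phi)=G+\tC$, where $\tC$ may be non-reduced. By the Grauert--Riemenschneider vanishing theorem \cite[Theorem 6.4.3]{N} and the choice of $Z$, we have $H^1(\cO_{\tX}(-Z))=0$. Therefore the sequence
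$$0\to\cO_{\tX}(-Z)\xrightarrow{\ g\ }\cO_{\tX}(-Z-G)\to\cO_{\tC}(-Z-G)\to0$$
provides a section $h$ of $\cO_{\tX}(-Z-G)$ which generates this sheaf at the points of $\tC\cap E$.

All the functions $g+\lambda h$ have cycle $G$. As sections of $\cO_{\tX}(-G)$ they form a pencil whose base scheme near $E$ is $\tC\cap Z$. This scheme has length $-(G,Z)$, and each blow-up of a base point lowers the length. So after at most $-(G,Z)$ blow-ups the pencil is free. By Bertini's theorem its general member then realizes the decoration of a cycle $G'$. By Theorem \ref{th:main}, $G'$ is admissible.
\end{proof}

Lemma \ref{lem:gamma} and Proposition \ref{prop:cycles} together give the following.

\begin{theorem}\label{th:jump}
A real number $c$ is a jumping number of $F$ on some $\Q$--Gorenstein structure supported by $\Gamma$ if and only if $c=\gamma_F(G)$, where either $G=0$, or $G\in\cS\setminus\{0\}$ satisfies $(\dag)$. If $Z_K$ is integral, the same holds for the Gorenstein structures.
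\end{theorem}

For each $c$ this is a finite test. Indeed, $\gamma_F(G)=c$ fixes the coefficient of $G$ at some vertex, which leaves finitely many $G$. For each $G$ there are finitely many pairs $(\Gamma',G')$.

\subsection{Some examples}

By a {\it cusp tail} at a vertex $v_0$ we mean a $(-1)$--vertex $u$ which is joined to $v_0$ and to two end vertices with Euler numbers $-2$ and $-3$. Assume that the tail supports no arrows, and write $m_0,\nu_0,c_0$ for the data of $v_0$. On the three vertices of the tail
$$m=(6m_0,\ 3m_0,\ 2m_0),\qquad\nu=(6\nu_0-1,\ 3\nu_0,\ 2\nu_0).$$
At the level $c_0$ their exponents are $(-1,0,0)$. All three vertices are closed, so the edge $\{v_0,u\}$ is blocked.

The vertices of the tail always satisfy (A0)--(A2). Indeed, the two ends have level $c_0$ and a single neighbour, of exponent $-1$. At the level of $u$ the neighbours of $u$ have exponents $1/6$, $1/2$ and $1/3$, so $R=\emptyset$.

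\begin{example}\label{ex:cusps}
Let $\Gamma$ consist of a vertex $v_0$ with Euler number $-6r-1$ and of $r\geq2$ cusp tails. The link is an integral homology sphere, and $\nu_0=2-2r$. For the cycle $kE_{v_0}^*$ we have $m_0=k$. At the level $c_0$ its $k$ arrows have exponent $1+(2r-2)/k$.

If $k$ does not divide $2r-2$, then $|S|=k\geq3$. If $k$ divides $2r-2$, then $S=\emptyset$, and (A1) reads $1+(2r-2)/k\leq r$. Hence $kE_{v_0}^*$ is realized on a Gorenstein structure exactly when $k\geq2$. For $r=2$ this is the graph studied in \cite{LMN,NO}.

Now take $F=E_{v_0}^*$. Then $\gamma_F(kF)=k+2-2r-\frac16$. Any $G\in\cS$ other than $0$ and $F$ has $G_{v_0}\geq2$. Moreover $G\geq G_{v_0}F$, since the difference is supported on the tails and is antinef there. Thus the value $\gamma_F(F)$ is attained only at $G=F$. A function with cycle $F$ automatically has a smooth transversal strict transform.

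By {\bf (A)} of the introduction, each of the negative numbers
$$k+2-2r-\tfrac16\qquad(0\leq k\leq2r-2)$$
is a jumping number of $F$ for some analytic type. We conclude that each of them occurs for a Gorenstein type too, except the one with $k=1$.
\end{example}

\begin{example}\label{ex:face}
Consider the following graph. Its link is again an integral homology sphere.

\begin{center}
\begin{picture}(160,62)(0,0)
\put(20,38){\line(1,0){120}}
\put(60,38){\line(0,-1){28}}
\put(100,38){\line(0,-1){28}}
\put(20,38){\circle*{4}}\put(60,38){\circle*{4}}
\put(100,38){\circle*{4}}\put(140,38){\circle*{4}}
\put(60,10){\circle*{4}}\put(100,10){\circle*{4}}
\put(20,49){\makebox(0,0){$-2$}}\put(60,49){\makebox(0,0){$-1$}}
\put(100,49){\makebox(0,0){$-7$}}\put(140,49){\makebox(0,0){$-2$}}
\put(47,10){\makebox(0,0){$-3$}}\put(87,10){\makebox(0,0){$-3$}}
\put(109,29){\makebox(0,0){$v_0$}}\put(142,29){\makebox(0,0){$v_1$}}
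\put(111,9){\makebox(0,0){$v_2$}}
\end{picture}
\end{center}

On $v_0,v_1,v_2$ we have $\nu=(-7,-3,-2)$. Take $F=pE_{v_1}^*+qE_{v_2}^*\neq0$ with $p,q\in\Z_{\geq0}$. Its multiplicities on these vertices are $(3p+2q,\ 2p+q,\ p+q)$. At the level $c_0$
$$a_{v_1}=\frac{5p+q}{3p+2q},\qquad a_{v_2}=\frac{p+3q}{3p+2q}.$$
These numbers are positive and their sum is $2$. If $q\neq2p$, they are not integers. Then $|S|=2$, $P=\emptyset$ and $|R|=1$ at $v_0$, so (A2) fails.

If $q=2p$, both exponents are $1$ and (A1) holds. At the levels of $v_1$ and $v_2$ the exponent of $v_0$ is $-7/4$ and $-7/3$ respectively, while the arrows have positive exponents. So $R=\emptyset$ at these two vertices, and $F$ is admissible.

By Corollary \ref{cor:ideal}, the only ray of this face which comes from an ideal of a Gorenstein singularity is that of $E_{v_1}^*+2E_{v_2}^*$. In particular, no Gorenstein singularity with this graph has an ideal whose only Rees valuation is $E_{v_1}$, and the same is true for $E_{v_2}$.
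\end{example}

\end{document}
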